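\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\hel}{\mathfrak{h}}
\newcommand{\lex}{\ell_{\mathrm{ex}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\m}{\vec{m}}
\newcommand{\w}{\vec{w}}
\newcommand{\z}{\vec{z}}
\newcommand{\f}{\vec{f}}
\newcommand{\g}{\vec{g}}
\newcommand{\h}{\vec{h}}
\newcommand{\uu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vb}{\overline{\vec{v}}}
\newcommand{\D}{\vec{D}}
\newcommand{\F}{\vec{F}}
\newcommand{\V}{\vec{V}}
\newcommand{\HH}{\vec{H}}
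\newcommand{\ppi}{\vec{\pi}}
\newcommand{\pphi}{\vec{\varphi}}
\newcommand{\ppsi}{\vec{\psi}}
\newcommand{\cchi}{\vec{\chi}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\title[Global well-posedness for LLG with nonlocal damping]{Global Well-Posedness of the Three-Dimensional Landau--Lifshitz--Gilbert equation\\ with Nonlocal Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In three dimensions, weak solutions of the Landau--Lifshitz--Gilbert equation may be nonunique, and strong solutions may blow up. We show that both phenomena disappear once the Gilbert damping is supplemented by two gradient corrections from the physics of conducting ferromagnets, however small their coefficients. On any bounded Lipschitz domain, every initial state of finite energy then has exactly one global weak solution. This solution satisfies the energy equality and depends continuously on the data. The first correction alone already rules out blow-up for regular data of any size. The unit-length constraint and the micromagnetic energy, including stray field and Dzyaloshinskii--Moriya interaction, are left unchanged, and coupling to the full Maxwell system is allowed.
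\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The magnetization $\m:\Omega\to\S^2$ of a ferromagnet $\Omega\subset\R^3$ is usually evolved by the Landau--Lifshitz--Gilbert (LLG) equation. This equation does not always determine $\m$. Its global weak solutions can be nonunique~\cite{AS92}. Strong solutions are available for short times or small data~\cite{CF01,Mel12,FT17}, and they can become singular in finite time~\cite{DW07}. For large data, the global regularity theory is only partial~\cite{Mel05,Wan06}. Dumas and Sueur~\cite{DS14} proved that weak solutions agree with a strong solution while the latter exists. Di Fratta, Innerberger, and Praetorius~\cite{DIP20} extended this to bounded domains and the full micromagnetic energy. These uniqueness results say nothing after the first singularity, and nothing about singular initial states.

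It is therefore natural to ask whether three-dimensional magnetization dynamics admits a globally well-posed description. Affirmative answers are known for the Landau--Lifshitz--Baryakhtar equation~\cite{ST23}, but that model gives up the constraint $|\m|=1$. We keep both the constraint and the energy, and look at the damping instead. Gilbert's term is the leading order of an expansion in spatial gradients, and two terms of the next order are well known in physics. The first is the exchange damping $\m\times\Delta\partial_t\m$. It was derived from transverse spin diffusion by Tserkovnyak, Hankiewicz, and Vignale~\cite{THV09}; see~\cite{PG01} for exchange dissipation in continuum mechanics and~\cite{NSBS13} for experimental evidence of nonlocal damping. The second is the texture-dependent damping tensor of Zhang and Zhang~\cite{ZZ09}; see also~\cite{FBTB08}. Both are small for slowly varying $\m$, but neither is negligible near a singularity. Existence of weak solutions for modified Gilbert equations has been studied, e.g., in~\cite{PGV01}. We know of no earlier result on uniqueness or global regularity for large data with these corrections in three dimensions.

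We obtain two such results. First, with both corrections, LLG is globally well-posed in the energy space $H^1(\Omega;\S^2)$ (Theorem~\ref{thm:main}). Uniqueness holds without a strong solution, without an energy inequality, and without any smallness. Second, with exchange damping alone, regular data have global strong solutions, and these are the only weak solutions (Theorem~\ref{thm:strong}).

Neither result follows from the energy law. The corrections produce no spatial smoothing. The energy law still controls only $\nabla\m$ in $L^2(\Omega)$, whereas the scale-invariant space is $L^3(\Omega)$, so the problem remains supercritical. We use two additional estimates. The first is an energy law weighted by a Green function, which plays the role of Struwe's monotonicity formula~\cite{Str88}. It bounds local averages of $|\partial_t\m|^2$ at scale $r$, integrated in time, by $\log(1/r)$. This is just enough to exclude blow-up. The second is a level-set estimate in the manner of De~Giorgi and Stampacchia~\cite{Sta65}. It shows that the dissipation on $\{|\partial_t\m|>k\}$ decays faster than any exponential in $k$. Off this set, two solutions separate at a rate that is only linear in $k$. Uniqueness follows by comparing the two rates, as in Yudovich's argument for the Euler equations~\cite{Yud63}.

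This has consequences for numerical integration. For classical LLG and general data, the standard integrators~\cite{BP06,Alo08} are only known to converge weakly and along subsequences. For the corrected equation, we show that the time-discrete tangent plane scheme converges strongly, with every order less than one, for all initial states of finite energy.

\medskip
\noindent{\bf Outline.}
Section~\ref{sec:result} states the equation and the results. In Section~\ref{sec:prelim}, we rewrite the equation as an ordinary differential equation in $H^1$. Section~\ref{sec:strong} treats strong solutions. Section~\ref{sec:proof}, which is independent of Section~\ref{sec:strong}, proves the main theorem. Section~\ref{sec:cor} deals with the Maxwell system and with the passage to classical LLG.

\medskip
\noindent{\bf General notation.}
We write $\skp{\cdot}{\cdot}$ and $\norm{\cdot}$ for the scalar product and the norm of $L^2(\Omega)$, and $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$. Function spaces and integrals refer to $\Omega$ unless stated otherwise. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $\Omega$, on the material parameters, and on further quantities named in each section.

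%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}\label{sec:result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{LLG equation with nonlocal damping}
Let $\Omega\subset\R^3$ be a bounded, connected Lipschitz domain. Let $\lex>0$ and $\kappa\in\R$. As in~\cite{Mel14,DIP20}, we use the helical derivatives
\[
 \partial_j^\hel\uu:=\lex\,\partial_j\uu+\frac{\kappa}{\lex}\,\uu\times\vec e_j,
 \qquad \nabla_\hel:=(\partial_1^\hel,\partial_2^\hel,\partial_3^\hel),
 \qquad \Delta_\hel:=\sum_{j=1}^3\partial_j^\hel\partial_j^\hel .
\]
For $|\m|=1$, one has $\frac12|\nabla_\hel\m|^2=\frac12\lex^2|\nabla\m|^2+\kappa\,\m\cdot\curl\m+\kappa^2/\lex^2$. Up to a constant, this is the sum of the exchange and Dzyaloshinskii--Moriya energy densities. Stray field and uniaxial anisotropy are represented by a bounded, linear, self-adjoint operator $\ppi$ on $L^2(\Omega;\R^3)$. The applied field is $\f\in C([0,\infty);L^2)$. The internal energy and the effective field are
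\[
 \EE[\m]:=\tfrac12\norm{\nabla_\hel\m}^2-\tfrac12\skp{\m}{\ppi(\m)},
 \qquad \HH_{\rm eff}(\m):=\Delta_\hel\m+\ppi(\m)+\f .
\]
Given $\alpha>0$, $\sigma>0$, and $\eta\ge0$, we consider
\begin{subequations}\label{eq:llg}
\begin{align}
 \partial_t\m&=-\m\times\HH_{\rm eff}(\m)+\m\times\big(\alpha\,\partial_t\m-\sigma\Delta\partial_t\m+\eta\,\D(\m)\partial_t\m\big)
 &&\text{in }\Omega,\\
 \vec 0&=\m\times\big(\sigma\,\partial_{\vec n}\partial_t\m+\lex\nabla_\hel\m\cdot\vec n\big)&&\text{on }\partial\Omega,
\end{align}
\end{subequations}
with $\m(0)=\m_0$. Here $\vec n$ is the outer normal, and
\[
 \D(\m):=\sum_{j=1}^3(\m\times\partial_j\m)\otimes(\m\times\partial_j\m).
\]
The $\sigma$-term is that of~\cite{THV09}, and the $\eta$-term is that of~\cite{ZZ09}. Classical LLG corresponds to $\sigma=\eta=0$.

Taking the cross product of~\eqref{eq:llg} with $\m$ and testing with a field orthogonal to $\m$ leads to the forms
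\begin{align*}
 B_{\m}(\uu,\pphi)&:=\sigma\skp{\nabla\uu}{\nabla\pphi}+\alpha\skp{\uu}{\pphi}+\skp{\m\times\uu}{\pphi}+\eta\int\D(\m)\uu\cdot\pphi\dd x,\\
 L_{\m,\f}(\pphi)&:=-\skp{\nabla_\hel\m}{\nabla_\hel\pphi}+\skp{\ppi(\m)+\f}{\pphi}.
\end{align*}

\begin{definition}\label{def:weak}
Let $\m_0\in H^1(\Omega;\S^2)$. We call $\m$ a weak solution of~\eqref{eq:llg} on $(0,T)$ if
\begin{enumerate}
\item[\rm(i)] $\m\in H^1((0,T);H^1(\Omega;\R^3))$, $|\m|=1$ almost everywhere, and $\m(0)=\m_0$;
\item[\rm(ii)] $\eta\,\D(\m)\partial_t\m\cdot\partial_t\m$ is integrable over $\Omega\times(0,T)$;
\item[\rm(iii)] for all $\ppsi\in C^\infty(\overline\Omega\times[0,T];\R^3)$, it holds that
\begin{equation}\label{eq:weak}
 \int_0^TB_{\m}(\partial_t\m,\ppsi\times\m)\dd t=\int_0^TL_{\m,\f}(\ppsi\times\m)\dd t .
\end{equation}
\end{enumerate}
The solution is global if this holds for all $T>0$.
\end{definition}

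Conditions (i)--(ii) only ask that energy and dissipation be finite. For $\sigma=\eta=0$, identity~\eqref{eq:weak} is the weak formulation of~\cite{AS92,DIP20}.

For $\m,\widetilde\m\in H^1(\Omega;\S^2)$, we set $\rho_{\m}:=(1+|\nabla\m|^2)^{1/2}$ and
\begin{align*}
 \tn{\uu}_{\m}^2&:=\norm{\nabla\uu}^2+\norm{\rho_{\m}\uu}^2,\\
 d(\m,\widetilde\m)^2&:=\norm{\nabla(\m-\widetilde\m)}^2+\norm{\min\{\rho_{\m},\rho_{\widetilde\m}\}(\m-\widetilde\m)}^2 .
\end{align*}
Then $\norm{\m-\widetilde\m}_{H^1}\le d(\m,\widetilde\m)$. By dominated convergence, $d(\m_n,\m)\to0$ if and only if $\m_n\to\m$ in $H^1$. The tangent space at $\m$ is
\[
 \TT_{\m}:=\{\pphi\in H^1(\Omega;\R^3):\pphi\cdot\m=0,\ \eta\,\rho_{\m}\pphi\in L^2\}.
\]
It carries the norm $\tn{\cdot}_{\m}$ if $\eta>0$, and the $H^1$ norm if $\eta=0$. By Lemma~\ref{lem:ode} below, there is a unique $\V(\m,\f)\in\TT_{\m}$ such that
\begin{equation}\label{eq:V}
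 B_{\m}(\V(\m,\f),\pphi)=L_{\m,\f}(\pphi)\quad\text{for all }\pphi\in\TT_{\m}.
\end{equation}
The time-discrete tangent plane scheme (cf.~\cite{Alo08}) with step size $0<\tau\le1$ and $t_n:=n\tau$ reads
\begin{equation}\label{eq:scheme}
 \m^0:=\m_0,\qquad \vv^n:=\V(\m^n,\f(t_n)),\qquad \m^{n+1}:=\frac{\m^n+\tau\vv^n}{|\m^n+\tau\vv^n|}.
\end{equation}

\subsection{Main theorems}
Our main result is global well-posedness in the energy space.

\begin{theorem}\label{thm:main}
Let $\alpha,\sigma,\eta>0$ and $\m_0\in H^1(\Omega;\S^2)$. Let $T>0$ and $0<\gamma<1$.
\begin{enumerate}
\item[\rm(i)] There is a global weak solution $\m\in C^1([0,\infty);H^1)$ of~\eqref{eq:llg}, and every weak solution on $(0,T)$ coincides with it. For all $t\ge0$, it satisfies
\begin{equation}\label{eq:energy}
 \EE[\m(t)]+\int_0^tB_{\m}(\partial_t\m,\partial_t\m)\dd s=\EE[\m_0]+\int_0^t\skp{\f}{\partial_t\m}\dd s .
\end{equation}
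\item[\rm(ii)] If $\widetilde\m$ is the solution for the data $\widetilde\m_0$ and $\widetilde\f$, then
\[
 \max_{0\le t\le T}d(\m(t),\widetilde\m(t))\le C\big(d(\m_0,\widetilde\m_0)+\norm{\f-\widetilde\f}_{L^1(0,T;L^2)}\big)^\gamma .
\]
\item[\rm(iii)] The scheme~\eqref{eq:scheme} satisfies $\max_{t_n\le T}\norm{\m(t_n)-\m^n}_{H^1}\to0$ as $\tau\to0$. If $\f:[0,T]\to L^2$ is Lipschitz continuous, then this error is at most $C\tau^\gamma$.
\end{enumerate}
The constant $C$ depends only on $\Omega$, the material parameters, $T$, $\gamma$, bounds for the initial states in $H^1$ and the fields in $C([0,T];L^2)$, and, in {\rm(iii)}, the Lipschitz constant of $\f$.
\end{theorem}

The second theorem excludes blow-up and does not need the $\eta$-term. We call $p\in(3,6]$ \emph{admissible} if the Neumann Laplacian on $\Omega$ has $W^{1,p}$ regularity; see Section~\ref{sec:neumann}. For every Lipschitz domain, all $p>3$ close to $3$ are admissible. For smooth domains, all $p\in(3,6]$ are admissible.

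\begin{theorem}\label{thm:strong}
Let $\alpha,\sigma>0$ and $\eta\ge0$. Let $p$ be admissible, let $\ppi$ be bounded on $L^p$, and let $\f\in C([0,\infty);L^p)$. For every $\m_0\in W^{1,p}(\Omega;\S^2)$, there is a global solution
\[
 \m\in C^1([0,\infty);W^{1,p})
\]
of~\eqref{eq:llg}, and every weak solution with the same data coincides with it. Suppose in addition that $\partial\Omega$ is smooth, that $\m_0$ and $\f$ are smooth up to the boundary, and that $\ppi$ is bounded on $W^{j,p}$ for all $j$. Then $\m\in C^\infty(\overline\Omega\times[0,\infty))$.
\end{theorem}

The stray field is a Calder\'on--Zygmund operator, so it is bounded on $L^p$ for every domain.

The stability estimate behind Theorem~\ref{thm:main} also applies to coupled problems. As an example, we replace $\f$ by $\f+\HH|_\Omega$, where
\begin{equation}\label{eq:maxwell}
 \partial_t\vec E-\curl\HH=-\varsigma\vec E,\qquad
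 \partial_t\HH+\curl\vec E=-1_\Omega\,\partial_t\m\qquad\text{in }\R^3,
\end{equation}
and $0\le\varsigma\in L^\infty(\R^3)$ is the conductivity. In this case, the stray field is omitted from $\ppi$.

\begin{corollary}\label{cor:maxwell}
Let $\alpha,\sigma,\eta>0$, $\m_0\in H^1(\Omega;\S^2)$, and $\vec E_0,\HH_0\in L^2(\R^3)$. Then the coupled system \eqref{eq:llg}, \eqref{eq:maxwell} has exactly one global weak solution with $\vec E,\HH\in C([0,\infty);L^2(\R^3))$.
\end{corollary}

Finally, the corrected equation is consistent with the classical one.

\begin{corollary}\label{cor:limit}
Let $\f\in C^1([0,\infty);L^2)$ and $T>0$. As $\sigma,\eta\to0^+$, the solutions of Theorem~\ref{thm:main} have subsequences that converge in $C([0,T];L^2)$. Every limit is a weak solution of classical LLG that satisfies the energy inequality. If, under the hypotheses of~\cite{DIP20}, classical LLG has a strong solution in $C^3(\overline\Omega\times[0,T])$, then the whole family converges to it.
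\end{corollary}

\begin{remark}
The theorems need $\sigma>0$, and their constants are not uniform as $\sigma$ or $\eta$ tends to zero. We make no claim about uniqueness for classical LLG beyond its first singularity. For $\eta=0$, we do not know whether well-posedness extends from $W^{1,p}$ to all of $H^1(\Omega;\S^2)$.
\end{remark}

\begin{remark}
The solutions of Theorem~\ref{thm:main} need not become regular. With $\vec b:=\m\times\partial_t\m\in H^1$, and since triple products of tangent vectors vanish, we have
\[
 \partial_t\big(\m\cdot(\partial_i\m\times\partial_j\m)\big)=\partial_i\vec b\cdot\partial_j\m-\partial_j\vec b\cdot\partial_i\m
 =\partial_i(\vec b\cdot\partial_j\m)-\partial_j(\vec b\cdot\partial_i\m).
\]
Thus the pull-back of the area form changes only by exact forms. In this model, topological point singularities (Bloch points) are neither created nor moved.
\end{remark}

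%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We abbreviate $\rho:=\rho_{\m}$ and $\h:=\ppi(\m)+\f$. We will often use that
\begin{equation}\label{eq:L-bound}
 |L_{\m,\f}(\pphi)|\lesssim\int\rho\,(|\nabla\pphi|+|\pphi|)+|\h||\pphi|\dd x .
\end{equation}

\subsection{Reformulation of LLG}
Let $\uu\in H^1$ satisfy $\uu\cdot\m=0$. Differentiating this relation gives
\begin{equation}\label{eq:tangent}
 \uu\cdot\partial_j\m=-\m\cdot\partial_j\uu .
\end{equation}
The vectors $\partial_j\m$ and $\m\times\partial_j\m$ are tangential, orthogonal, and of equal length. Hence, pointwise,
\begin{equation}\label{eq:coercive}
 |\nabla\m|^2|\uu|^2=\sum_{j=1}^3(\uu\cdot\partial_j\m)^2+\D(\m)\uu\cdot\uu\le|\nabla\uu|^2+\D(\m)\uu\cdot\uu .
\end{equation}
For $k>0$, we define the truncation $[\uu]_k:=\min\{1,k/|\uu|\}\,\uu$. It is again tangential, and $|\nabla[\uu]_k|\le|\nabla\uu|$.

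\begin{lemma}\label{lem:ode}
Problem~\eqref{eq:V} has a unique solution, and
\begin{equation}\label{eq:V-bound}
 \norm{\V(\m,\f)}_{\TT_{\m}}\lesssim1+\norm{\nabla\m}+\norm{\f}.
\end{equation}
A map $\m$ that satisfies Definition~\ref{def:weak}{\rm(i)} is a weak solution if and only if
\begin{equation}\label{eq:ode}
 \partial_t\m(t)=\V(\m(t),\f(t))\quad\text{for almost all }t.
\end{equation}
Every weak solution satisfies~\eqref{eq:energy}. It is bounded in $W^{1,\infty}((0,T);H^1)$ in terms of $T$, $\norm{\m_0}_{H^1}$, and $\max_{[0,T]}\norm{\f}$.
\end{lemma}

\begin{proof}
The form $B_{\m}$ is bounded on the Hilbert space $\TT_{\m}$, and it is coercive by~\eqref{eq:coercive}. The constants do not depend on $\m$. The Lax--Milgram lemma and~\eqref{eq:L-bound} give the first claim. In particular, \eqref{eq:ode} implies Definition~\ref{def:weak}(ii)--(iii).

Conversely, let $\m$ be a weak solution. By~\eqref{eq:coercive}, we have $\partial_t\m\in\TT_{\m}$ for almost all $t$. We test with products of a function of $t$ and an element of a countable $C^1$-dense subset of $C^\infty(\overline\Omega;\R^3)$. For almost all $t$, this gives $B_{\m}(\partial_t\m,\pphi)=L_{\m,\f}(\pphi)$ for all $\pphi=\ppsi\times\m$ with $\ppsi\in C^\infty(\overline\Omega;\R^3)$.

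These fields are dense in $\TT_{\m}$. Indeed, bounded fields are dense by truncation. A bounded $\pphi\in\TT_{\m}$ equals $\ppsi\times\m$ with $\ppsi:=\m\times\pphi\in H^1\cap L^\infty$. Choose smooth, uniformly bounded $\ppsi_n$ that converge to $\ppsi$ in $H^1$ and almost everywhere. Then $\ppsi_n\times\m\to\pphi$ in $\TT_{\m}$ by dominated convergence. This proves~\eqref{eq:ode}.

The choice $\pphi=\partial_t\m$ in~\eqref{eq:V} yields~\eqref{eq:energy}. The last claim follows from~\eqref{eq:V-bound} and the Gronwall lemma.
\end{proof}

\subsection{The Neumann problem}\label{sec:neumann}
Let $a(u,\psi):=\sigma\skp{\nabla u}{\nabla\psi}+\alpha\skp{u}{\psi}$, for scalar or vector-valued functions. We call $p\in(3,6]$ admissible if $u\mapsto a(u,\cdot)$ is an isomorphism $W^{1,p}\to(W^{1,p'})^*$. For every bounded Lipschitz domain in $\R^3$, there is $p_\Omega>3$ such that this holds for $3<p<p_\Omega$; see~\cite{FMM98,Zan00}. These references treat the Neumann Laplacian, and the term $\alpha u\in L^6$ can be moved to the right-hand side.

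Set $\theta:=1-3/p>0$ and $1/q:=1/p+1/3$. Then $3/2<q\le2$ and $q<p/2$. By the Sobolev embedding, the solution of $a(u,\psi)=\skp{F}{\nabla\psi}+\skp{g}{\psi}$ satisfies
\begin{equation}\label{eq:neumann}
 \norm{u}_{C^{0,\theta}(\overline\Omega)}\lesssim\norm{u}_{W^{1,p}}\lesssim\norm{F}_p+\norm{g}_q .
\end{equation}
If $\partial\Omega$ is smooth, we also have the classical estimates
\begin{equation}\label{eq:neumann-high}
 \norm{u}_{W^{j,p}}\lesssim\norm{F}_{W^{j-1,p}}+\norm{g}_{W^{j-2,p}}\quad\text{for }j\ge2 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global strong solutions}\label{sec:strong}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we prove Theorem~\ref{thm:strong} and assume its hypotheses. Hidden constants may depend on $p$. We write $\vv:=\V(\m,\f)$ and begin with the local theory.

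\begin{lemma}\label{lem:local}
If $\m\in W^{1,p}(\Omega;\S^2)$, then $\vv\in W^{1,p}$, and
\begin{equation}\label{eq:unconstrained}
\begin{gathered}
 a(\vv,\ppsi)=\skp{\F}{\nabla\ppsi}+\skp{\g}{\ppsi}\quad\text{for all }\ppsi\in H^1,\\
 |\F|\lesssim\rho\,(1+|\vv|),\qquad|\g|\lesssim\rho|\nabla\vv|+\rho^2(1+|\vv|)+|\h| .
\end{gathered}
\end{equation}
Moreover, \eqref{eq:ode} has a maximal solution $\m\in C^1([0,T^*);W^{1,p})$ with $|\m|=1$. If $T^*<\infty$, then $\norm{\partial_t\m}_{W^{1,p}}$ is unbounded on $[0,T^*)$. Under the additional hypotheses of Theorem~\ref{thm:strong}, the same holds in $W^{j,p}$ for every $j\ge2$, and $\m$ is smooth in time.
\end{lemma}

\begin{proof}
Let $Q:=\m\otimes\m$ and $P:=I-Q$. Since $\rho\in L^3$, the operator $P$ maps $H^1$ boundedly into $\TT_{\m}$. The form
\[
 \widetilde B(\uu,\ppsi):=B_{\m}(P\uu,P\ppsi)+a(Q\uu,Q\ppsi)
\]
satisfies $\widetilde B(\uu,\uu)\ge\frac12a(\uu,\uu)$. Hence $\vv$ is the only solution in $H^1$ of $\widetilde B(\vv,\ppsi)=L_{\m,\f}(P\ppsi)$ for all $\ppsi\in H^1$. The product rule gives
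\begin{equation}\label{eq:expand}
 \widetilde B(\uu,\ppsi)=a(\uu,\ppsi)+\skp{K_1\uu}{\nabla\ppsi}+\skp{K_2\nabla\uu+K_3\uu}{\ppsi}.
\end{equation}
Here $K_1,K_2,K_3$ are polynomials in $(\m,\nabla\m)$, of degree at most $1,1,2$ in $\nabla\m$. This yields~\eqref{eq:unconstrained}.

The embeddings $W^{1,p}\subset L^\infty$ and $L^{p/2}\subset(W^{1,p'})^*$ are compact. Thus~\eqref{eq:expand} defines a compact perturbation of the isomorphism $a:W^{1,p}\to(W^{1,p'})^*$. The perturbed operator is injective, and hence invertible. This operator and the right-hand side $L_{\m,\f}(P\,\cdot)$ depend polynomially on $(\m,\f)\in W^{1,p}\times L^p$. Therefore $\vv\in W^{1,p}$, and $(\uu,\f)\mapsto\V(\uu/|\uu|,\f)$ is a smooth map on $\{\uu\in W^{1,p}:\min|\uu|>0\}\times L^p$. Its values are pointwise orthogonal to $\uu$, so its flow preserves $|\uu|$. The Picard--Lindel\"of theorem gives the maximal solution. If $T^*<\infty$ and $\partial_t\m$ were bounded in $W^{1,p}$, then $\m(t)$ would converge as $t\to T^*$, and the solution could be continued.

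In $W^{j,p}$ with $j\ge2$, we use~\eqref{eq:neumann-high} instead of~\eqref{eq:neumann}. Since $W^{j-1,p}$ is an algebra, the perturbation in~\eqref{eq:expand} is again compact, and the argument is the same.
\end{proof}

For $x\in\overline\Omega$ and $0<r\le r_\Omega:=\min\{1,\diam\Omega\}$, let $\Omega_r(x):=\Omega\cap B_r(x)$. The next lemma shows that, at a scale where $\m$ is regular, a local average of $\vv$ controls the growth of $\nabla\m$.

\begin{lemma}\label{lem:eps}
There is $0<\eps_*\le1$ with the following property. If $\m\in W^{1,p}(\Omega;\S^2)$ and $r^\theta\norm{\rho}_{L^p(\Omega_r(x))}\le\eps_*$, then
\[
 r^\theta\norm{\vv}_{W^{1,p}(\Omega_{r/4}(x))}\le CA,\qquad\text{where}\quad A:=1+r^{-3/2}\norm{\vv}_{L^2(\Omega_r(x))}.
\]
The constant $C$ depends on a bound for $\norm{\h}$, but not otherwise on $\m$, nor on $x$ or $r$.
\end{lemma}

\begin{proof}
We omit $x$. The H\"older inequality gives $\norm{\rho}_{L^3(\Omega_r)}\lesssim\eps_*$ and $\norm{\rho}_{L^2(\Omega_r)}\lesssim r^{1/2}$. Let $\chi_1$ be a cut-off function supported in $B_r$, with $\chi_1=1$ on $B_{r/2}$ and $|\nabla\chi_1|\lesssim1/r$. We test~\eqref{eq:V} with $\chi_1^2\vv$. The terms of order zero in $B_{\m}(\vv,\chi_1^2\vv)$ are nonnegative, so
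\[
 \norm{\chi_1\nabla\vv}\lesssim r^{-1}\norm{\vv}_{L^2(\Omega_r)}+\norm{\rho}_{L^2(\Omega_r)}+r\norm{\h}\lesssim r^{1/2}A .
\]
The Sobolev inequality for $\chi_1\vv$ then shows that
\begin{equation}\label{eq:caccioppoli0}
 \norm{\nabla\vv}_{L^2(\Omega_{r/2})}+\norm{\vv}_{L^6(\Omega_{r/2})}\lesssim r^{1/2}A .
\end{equation}

Now let $\chi$ be a cut-off function supported in $B_{r/2}$, with $\chi=1$ on $B_{r/4}$ and $|\nabla\chi|\lesssim1/r$. Set $\uu:=\chi\vv$ and $X:=\norm{\uu}_{W^{1,p}}$. The function $\uu$ vanishes at some point of $\overline\Omega\cap\partial B_{r/2}$, whence $\norm{\uu}_\infty\lesssim r^\theta X$. By~\eqref{eq:unconstrained},
\[
 a(\uu,\ppsi)=\skp{\chi\F+\sigma\,\vv\otimes\nabla\chi}{\nabla\ppsi}+\skp{\chi\g+\F\nabla\chi-\sigma\nabla\vv\nabla\chi}{\ppsi}.
\]
Since $p\le6$ and $q\le2$, estimate~\eqref{eq:caccioppoli0} and the H\"older inequality give
\[
 \norm{\nabla\chi}_p+\norm{\vv\otimes\nabla\chi}_p+\norm{\nabla\vv\nabla\chi}_q\lesssim r^{-\theta}A .
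\]
With all norms of $\rho$ taken over $\Omega_r$, the remaining terms satisfy
\begin{align*}
 \norm{\chi\F}_p&\lesssim\norm{\rho}_p(1+\norm{\uu}_\infty)\lesssim r^{-\theta}+\eps_*X,\\
 \norm{\F\nabla\chi}_q&\lesssim\norm{\rho}_3\big(\norm{\nabla\chi}_p+\norm{\vv\otimes\nabla\chi}_p\big)\lesssim r^{-\theta}A,\\
 \norm{\chi\g}_q&\lesssim\norm{\rho}_3\big(\norm{\chi\nabla\vv}_p+\norm{\rho}_p(1+\norm{\uu}_\infty)\big)+\norm{\h}\lesssim r^{-\theta}A+\eps_*X .
\end{align*}
Thus~\eqref{eq:neumann} yields $X\le Cr^{-\theta}A+C'\eps_*X$, where $C'$ does not depend on $\h$. It remains to choose $\eps_*\le1/(2C')$.
\end{proof}

The energy law bounds the time integral of $A^2$ only by a negative power of $r$. The following weighted energy law improves this to a logarithm. It is the key to Theorem~\ref{thm:strong}.

\begin{lemma}\label{lem:log}
Let $\m$ be the solution from Lemma~\ref{lem:local}, and let $T\le T^*$ be finite. For all $x\in\overline\Omega$ and $0<r\le r_\Omega$, it holds that
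\[
 \int_0^Tr^{-3}\norm{\partial_t\m}_{L^2(\Omega_r(x))}^2\dd t\lesssim\norm{\rho_{\m_0}}_p^2+\int_0^T\norm{\h}_p^2\dd t+T\log\frac2r .
\]
\end{lemma}

\begin{proof}
Let $\Gamma\in H^1$ be the regularized Green function defined by
\begin{equation}\label{eq:green}
 a(\Gamma,\zeta)=r^{-3}\int_{\Omega_r(x)}\zeta\dd y\quad\text{for all }\zeta\in H^1 .
\end{equation}
Testing with the negative part of $\Gamma$ shows that $\Gamma\ge0$. By~\eqref{eq:neumann}, we have $\Gamma\in W^{1,p}$ and $\norm{\Gamma}_\infty\lesssim r^{-3/2}$. Set $\omega:=1+\Gamma$. The choice $\zeta=\log\omega$ gives
\begin{equation}\label{eq:green1}
 \int\frac{|\nabla\Gamma|^2}{\omega}\dd y\lesssim\log\frac2r .
\end{equation}
For $g\in L^{p/2}$, let $u$ solve $a(u,\cdot)=\skp{g}{\cdot}$. Then $\skp{g}{\Gamma}=r^{-3}\int_{\Omega_r(x)}u\dd y$. Hence~\eqref{eq:neumann} shows that
\begin{equation}\label{eq:green2}
 \Big|\int\omega g\dd y\Big|\lesssim\norm{g}_{p/2}.
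\end{equation}

We test~\eqref{eq:V} with $\omega\vv\in\TT_{\m}$, where $\vv=\partial_t\m$. Using~\eqref{eq:green} with $\zeta=|\vv|^2$, we get
\begin{align*}
 B_{\m}(\vv,\omega\vv)&\ge\int\omega\,(\sigma|\nabla\vv|^2+\alpha|\vv|^2)\dd y+\frac\sigma2\skp{\nabla\Gamma}{\nabla|\vv|^2}\\
 &\ge\int\omega\Big(\sigma|\nabla\vv|^2+\frac\alpha2|\vv|^2\Big)\dd y+\frac12r^{-3}\norm{\vv}_{L^2(\Omega_r(x))}^2 .
\end{align*}
On the other side,
\[
 L_{\m,\f}(\omega\vv)=-\frac12\frac{\mathrm d}{\mathrm dt}\int\omega|\nabla_\hel\m|^2\dd y-\lex\sum_{j=1}^3\int\partial_j\Gamma\;\vv\cdot\partial_j^\hel\m\dd y+\int\omega\,\h\cdot\vv\dd y .
\]
The middle term appears to involve $\nabla\m$. However, \eqref{eq:tangent} gives $|\vv\cdot\partial_j^\hel\m|\lesssim|\nabla\vv|+|\vv|$. By the Young inequality, we can therefore absorb all occurrences of $\vv$ in the last two terms. This leaves
\[
 \frac{\mathrm d}{\mathrm dt}\int\omega|\nabla_\hel\m|^2\dd y+r^{-3}\norm{\vv}_{L^2(\Omega_r(x))}^2
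 \le C\int\frac{|\nabla\Gamma|^2}{\omega}+\omega|\h|^2\dd y .
\]
We integrate in time and apply~\eqref{eq:green1} and~\eqref{eq:green2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
{\bf Step 1 (no blow-up).} Suppose that $T^*<\infty$. On $[0,T^*)$, the norm $\norm{\h}_p$ is bounded because $|\m|=1$, and $\norm{\vv}$ is bounded by Lemma~\ref{lem:ode}. In this step, constants may depend on $T^*$ and on the data. The function
\[
 N(r,t):=\max_{x\in\overline\Omega}\,r^\theta\norm{\rho_{\m(t)}}_{L^p(\Omega_r(x))}
\]
is continuous in $t$, and $N(r/2,t)\le2^{-\theta}N(r,t)$. Choose $r_0\le r_\Omega/2$ with $N(r_0,0)<\eps_*$, and set $r_j:=2^{-j}r_0$.

For every $j$, there is a first time $s_j<T^*$ with $N(r_j,s_j)=\eps_*$. Otherwise, Lemma~\ref{lem:eps} and a finite covering of $\Omega$ would bound $\norm{\vv}_{W^{1,p}}$ on $[0,T^*)$, contrary to Lemma~\ref{lem:local}. For $t\le s_{j-1}$, we have $N(r_j,t)\le2^{-\theta}\eps_*$. In particular, $s_j>s_{j-1}$.

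Let $x_j$ attain the maximum in $N(r_j,s_j)$. We cover $\Omega_{r_j}(x_j)$ by a bounded number of balls of radius $r_j/4$ with centers in this set. For $t\le s_j$, Lemma~\ref{lem:eps} applies at each center with $r=r_j$. Since $|\rho_{\m(t)}-\rho_{\m(s)}|\le|\nabla\m(t)-\nabla\m(s)|$, we obtain
\begin{align*}
 (1-2^{-\theta})\,\eps_*&\le\int_{s_{j-1}}^{s_j}r_j^\theta\norm{\nabla\vv}_{L^p(\Omega_{r_j}(x_j))}\dd t\\
 &\lesssim\int_{s_{j-1}}^{s_j}1+r_j^{-3/2}\norm{\vv}_{L^2(\Omega_{2r_j}(x_j))}\dd t\lesssim(s_j-s_{j-1})^{1/2}\,j^{1/2}.
\end{align*}
The last step uses the Cauchy--Schwarz inequality and Lemma~\ref{lem:log}. Hence $s_j-s_{j-1}\ge c/j$ for all $j\ge1$, with a fixed $c>0$. Since the harmonic series diverges, this contradicts $s_j<T^*$.

{\bf Step 2 (smoothness).} Let $j\ge2$, and suppose that $\m$ and $\vv$ are bounded in $W^{j-1,p}$ on $[0,T]$. In~\eqref{eq:unconstrained}, $\F$ is a polynomial in $(\m,\vv,\nabla\m)$ that is affine in $\nabla\m$, and $\g$ is a polynomial in $(\m,\vv,\nabla\m,\nabla\vv,\h)$. As long as $\m\in W^{j,p}$, we therefore have
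\[
 \norm{\F}_{W^{j-1,p}}+\norm{\g}_{W^{j-2,p}}\lesssim1+\norm{\m}_{W^{j,p}} .
\]
For $j\ge3$, this holds because $W^{j-1,p}$ and $W^{j-2,p}$ are algebras. For $j=2$, we bound one factor $\rho$ in $\g$ by $\norm{\rho}_\infty\lesssim\norm{\m}_{W^{2,p}}$. By~\eqref{eq:neumann-high} and the Gronwall lemma, $\m$ and $\vv$ stay bounded in $W^{j,p}$. By Lemma~\ref{lem:local}, the $W^{j,p}$ solution thus exists on $[0,T]$. Induction on $j$ gives smoothness.

{\bf Step 3 (uniqueness).} For $\eta>0$, uniqueness is part of Theorem~\ref{thm:main}. Let $\eta=0$. Let $\m_1$ be the strong solution and $\m_2$ a weak solution on $(0,T)$. Constants may now depend on the norm of $\m_1$ in $C^1([0,T];W^{1,p})$ and on $\f$. Fix a time at which~\eqref{eq:ode} holds for $\m_2$. Write $\vv_i:=\partial_t\m_i$ and $\w:=\m_1-\m_2$, and let $B_i$, $L_i$ be the forms belonging to $\m_i$.

The projection of $\vv_1$ onto $\TT_{\m_2}$ is $\widehat\vv:=\vv_1+(\vv_1\cdot\w)\m_2$. We have $|\w||\nabla\m_2|\le|\w||\nabla\m_1|+2|\nabla\w|$ and $\nabla\m_1,\nabla\vv_1\in L^3$. Hence $\norm{\widehat\vv-\vv_1}_{H^1}\lesssim\norm{\w}_{H^1}$. With $\pphi:=\vv_2-\widehat\vv\in\TT_{\m_2}$, it follows that
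\[
 \norm{\pphi}_{H^1}^2\lesssim B_2(\pphi,\pphi)=L_2(\pphi)-B_2(\widehat\vv,\pphi)
 \le L_1(\pphi)-B_1(\vv_1,\pphi)+C\norm{\w}_{H^1}\norm{\pphi}_{H^1}.
\]
The functional $L_1-B_1(\vv_1,\cdot)$ vanishes on $\TT_{\m_1}$. We may therefore replace $\pphi$ in it by $\zeta\m_1$, where $\zeta:=\pphi\cdot\m_1=\pphi\cdot\w$. With $b:=\rho_{\m_1}+|\vv_1|+|\nabla\vv_1|+|\ppi(\m_1)+\f|\in L^3$, this gives
\[
 |L_1(\pphi)-B_1(\vv_1,\pphi)|\lesssim\int b\,(|\nabla\pphi||\w|+|\pphi||\nabla\w|)+b^2|\pphi||\w|\dd x\lesssim\norm{\w}_{H^1}\norm{\pphi}_{H^1}.
\]
Altogether, $\norm{\partial_t\w}_{H^1}\lesssim\norm{\w}_{H^1}$ for almost all $t$. The Gronwall lemma yields $\w=\vec0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $\eta>0$. We follow the pattern of Step~3 above, but neither solution is regular. We compensate for this by truncating both velocities. All pairs $(\m,\f)$ in this section satisfy
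\begin{equation}\label{eq:R}
 \norm{\nabla\m}+\norm{\f}\le R .
\end{equation}
Hidden constants may depend on $R$, but never on the truncation level $k\in\{1,2,\dots\}$. We write $\vv:=\V(\m,\f)$ and $\vb:=[\vv]_k$.

\begin{lemma}\label{lem:tail}
There are numbers $\eps_k>0$, depending only on $R$, $\Omega$, and the material parameters, such that $e^{\lambda k}\eps_k\to0$ for every $\lambda>0$ and
\[
 Y(k):=\int_{\{|\vv|>k\}}|\nabla\vv|^2+\rho^2|\vv|^2\dd x\le\eps_k^2 .
\]
In particular, $\tn{\vv-\vb}_{\m}\le2\eps_k$.
\end{lemma}

\begin{proof}
Let $s:=|\vv|$ and $A_k:=\{s>k\}$. Let $\xi:=\min\{1,(s-k)_+\}$, and let $\xi'$ be the indicator function of $\{k<s<k+1\}$, so that $\nabla\xi=\xi'\nabla s$. Define
\[
 J:=\int\xi\,(|\nabla\vv|^2+\rho^2s^2)+\xi's|\nabla s|^2\dd x\ge Y(k+1).
\]
We test~\eqref{eq:V} with $\xi\vv\in\TT_{\m}$. By~\eqref{eq:coercive} and~\eqref{eq:L-bound},
\[
 J\lesssim B_{\m}(\vv,\xi\vv)\lesssim\int\rho\,\big(\xi|\nabla\vv|+\xi s+\xi's|\nabla s|\big)\dd x+\norm{\h}\norm{\xi s}.
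\]
On $A_k$, we have $\xi+\xi's\le3k$ and $\rho^2\le\rho^2s^2/k^2$. By the Cauchy--Schwarz inequality, the integral is thus bounded by a multiple of
\[
 J^{1/2}\Big(\int(\xi+\xi's)\rho^2\dd x\Big)^{1/2}\lesssim J^{1/2}\Big(\frac{Y(k)}k\Big)^{1/2}.
\]
Moreover, $|\nabla(\xi s)|\le(\xi+\xi's)|\nabla s|$ implies that $\norm{\xi s}_{H^1}^2\lesssim kJ$. Hence
\[
 \norm{\xi s}\le|A_k|^{1/3}\norm{\xi s}_6\lesssim|A_k|^{1/3}(kJ)^{1/2}.
\]
We conclude that $J\lesssim Y(k)/k+k|A_k|^{2/3}$. The Sobolev inequality and~\eqref{eq:V-bound} give the two bounds
\[
 |A_k|^{1/3}\le k^{-2}\norm{\vv}_6^2\lesssim k^{-2},\qquad
 |A_k|^{1/3}\le\norm{(s-k+1)_+}_6^2\lesssim Y(k-1).
\]
Multiplying them, we arrive at
\[
 Y(k+1)\le\frac Ck\,Y(k-1)\quad\text{for all }k\ge1 .
\]
Since $Y(0)\le C$, this gives $Y(2n)\le C^{n+1}/n!$. We may take $\eps_k^2:=C^{n+1}/n!$ with $n:=\lfloor k/2\rfloor$.
\end{proof}

Consequently, the bounded field $\vb$ solves~\eqref{eq:V} up to a small residual:
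\begin{equation}\label{eq:residual}
 B_{\m}(\vb,\pphi)=L_{\m,\f}(\pphi)+\mathcal R(\pphi),\qquad
 |\mathcal R(\pphi)|\lesssim\eps_k\tn{\pphi}_{\m}\quad\text{for all }\pphi\in\TT_{\m}.
\end{equation}
In Section~\ref{sec:strong}, we used that $\nabla\vv_1\in L^3$. The following Caccioppoli inequality replaces this fact.

\begin{lemma}\label{lem:cacc}
For every scalar $\zeta\in H^1\cap L^\infty$, it holds that
\[
 \norm{\zeta\nabla\vb}\lesssim k\tn{\zeta}_{\m}+\eps_k\norm{\zeta}_\infty .
\]
\end{lemma}

\begin{proof}
Let $N:=\norm{\zeta\nabla\vb}$, $Z:=\tn{\zeta}_{\m}$, and $\pphi:=\zeta^2\vb\in\TT_{\m}$. Since $|\vb|\le k$, we have
\begin{gather*}
 B_{\m}(\vb,\pphi)\ge\sigma N^2-2\sigma kNZ,\qquad\tn{\pphi}_{\m}\lesssim\norm{\zeta}_\infty(N+kZ),\\
 |L_{\m,\f}(\pphi)|\lesssim NZ+kZ^2+k\norm{\h}\norm{\zeta}_4^2\lesssim NZ+kZ^2 .
\end{gather*}
Thus~\eqref{eq:residual} gives $N^2\lesssim(kZ+\eps_k\norm{\zeta}_\infty)(N+kZ)$, and the claim follows.
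\end{proof}

We now compare two velocities. It is essential that the constant in front of $d$ is only linear in $k$.

\begin{lemma}\label{lem:diff}
Let $(\m_1,\f_1)$ and $(\m_2,\f_2)$ satisfy~\eqref{eq:R}. Set $\vb_i:=[\V(\m_i,\f_i)]_k$, $\w:=\m_1-\m_2$, and $d:=d(\m_1,\m_2)$. Then
\[
 \tn{\vb_1-\vb_2}_{\m_1}+\norm{|\w|\nabla\vb_1}+\norm{|\w|\nabla\vb_2}\lesssim\delta:=kd+\eps_k+\norm{\f_1-\f_2}.
\]
\end{lemma}

\begin{proof}
We index all quantities belonging to $(\m_i,\f_i)$ by $i$. Set
\[
 \widehat\rho:=\rho_1+\rho_2,\qquad\z:=\vb_1-\vb_2,\qquad Z:=\tn{\z}_{\m_1}.
\]
From $|\rho_1-\rho_2|\le|\nabla\w|$, $|\w|\le2$, and $|\z|\le2k$, we infer that
\begin{equation}\label{eq:weights}
 \norm{\nabla\w}+\norm{\widehat\rho\,\w}\lesssim d,\qquad\norm{\nabla\z}+\norm{\widehat\rho\,\z}\lesssim Z+\delta .
\end{equation}
Lemma~\ref{lem:cacc} with $\zeta=|\w|$ and $\zeta=|\z|$ then gives
\begin{equation}\label{eq:products}
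 \norm{|\w|\nabla\vb_i}\lesssim\delta,\qquad\norm{|\z|\nabla\vb_2}\lesssim k\,(Z+\delta).
\end{equation}
It remains to bound $Z$.

{\bf Step 1 (test functions).} Let $\pphi_i:=\z-(\z\cdot\m_i)\m_i\in\TT_{\m_i}$. Since $\vb_i\cdot\m_i=0$, we have
\[
 \pphi_1-\z=(\vb_2\cdot\w)\m_1,\qquad\pphi_2-\z=(\vb_1\cdot\w)\m_2 .
\]
By~\eqref{eq:weights} and~\eqref{eq:products}, it follows that
\begin{equation}\label{eq:phi}
 \tn{\pphi_i-\z}_{\m_i}\lesssim\delta,\qquad\tn{\pphi_i}_{\m_i}\lesssim Z+\delta .
\end{equation}
The difference $\cchi:=\pphi_1-\pphi_2=-(\z\cdot\w)\m_1-(\z\cdot\m_2)\w$ is a product of $\z$ and $\w$. Thus
\begin{equation}\label{eq:chi}
 |\cchi|\le2|\z||\w|,\qquad|\nabla\cchi|\lesssim|\w||\nabla\z|+|\z|\,(|\nabla\w|+\widehat\rho\,|\w|).
\end{equation}

{\bf Step 2 (subtracting the equations).} We use~\eqref{eq:residual} for $\vb_i$ with test function $\pphi_i$. All fields involved belong to $H^1\cap L^\infty$, so both forms $B_i$ are defined on them. We obtain
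\begin{align*}
 B_1(\z,\pphi_1)&=\big(\mathcal R_1(\pphi_1)-\mathcal R_2(\pphi_2)\big)+(L_1-L_2)(\pphi_1)\\
 &\qquad+(B_2-B_1)(\vb_2,\pphi_1)+\big(L_2(\cchi)-B_2(\vb_2,\cchi)\big).
\end{align*}
We claim that each of the four terms is bounded by a multiple of $\delta(Z+\delta)$. For the first, this follows from~\eqref{eq:residual} and~\eqref{eq:phi}. The second is bounded by a multiple of $(\norm{\w}_{H^1}+\norm{\f_1-\f_2})\norm{\pphi_1}_{H^1}$. For the third, note that $|\pphi_1|\le|\z|$ and $|\D(\m_1)-\D(\m_2)|\lesssim\widehat\rho\,(|\nabla\w|+\widehat\rho\,|\w|)$. Hence~\eqref{eq:weights} gives
\[
 |(B_2-B_1)(\vb_2,\pphi_1)|\lesssim k\int\widehat\rho\,|\z|\,(|\nabla\w|+\widehat\rho\,|\w|)\dd x\lesssim kd\,(Z+\delta).
\]
By~\eqref{eq:chi}, the fourth term is bounded by a multiple of
\begin{multline*}
 \int(|\nabla\vb_2|+\widehat\rho)\,|\w||\nabla\z|\dd x+\int(|\nabla\vb_2|+\widehat\rho)\,|\z|\,(|\nabla\w|+\widehat\rho\,|\w|)\dd x\\
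 +\int(k\widehat\rho^{\,2}+|\h_2|)\,|\z||\w|\dd x .
\end{multline*}
By~\eqref{eq:weights} and~\eqref{eq:products}, these integrals are bounded by multiples of $\delta Z$, $kd(Z+\delta)$, and $kd(Z+\delta)+\norm{\h_2}\norm{\z}_4\norm{\w}_4$, respectively. This proves the claim.

{\bf Step 3 (conclusion).} Coercivity and~\eqref{eq:phi} give
\[
 \tn{\pphi_1}_{\m_1}^2\lesssim B_1(\pphi_1,\pphi_1)=B_1(\z,\pphi_1)+B_1(\pphi_1-\z,\pphi_1)\lesssim\delta(Z+\delta).
\]
Since $Z\lesssim\tn{\pphi_1}_{\m_1}+\delta$, we get $Z^2\lesssim\delta(Z+\delta)$, and hence $Z\lesssim\delta$.
\end{proof}

Next, we integrate this estimate in time. We allow for approximate solutions, so that the same lemma also gives existence.

\begin{lemma}\label{lem:stab}
For $i=1,2$, let $\m_i\in H^1((0,T);H^1)$ with $|\m_i|=1$, and let $(\m_i(t),\f_i(t))$ satisfy~\eqref{eq:R}. Fix $k$, and let $\beta\in L^1(0,T)$ satisfy
\[
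 \norm{\f_1-\f_2}+\sum_{i=1}^2\tn{\partial_t\m_i-[\V(\m_i,\f_i)]_k}_{\m_i}\le\beta\quad\text{almost everywhere.}
\]
Set $\w:=\m_1-\m_2$ and $d(t):=d(\m_1(t),\m_2(t))$. Then, for $0\le t\le T$,
\begin{equation}\label{eq:stab}
 \max\Big\{d(t),\int_0^t\norm{\partial_t\w}_{H^1}\dd s\Big\}\le e^{Ckt}d(0)+C\int_0^te^{Ck(t-s)}\big(\eps_k+\beta(s)\big)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu:=\min\{\rho_{\m_1},\rho_{\m_2}\}$. For almost every $x$, the functions $\m_i(x,\cdot)$ and $\nabla\m_i(x,\cdot)$ are absolutely continuous, and $|\partial_t\mu|\le|\nabla\partial_t\m_1|+|\nabla\partial_t\m_2|$. We differentiate $|\nabla\w|^2+\mu^2|\w|^2$ in time and integrate. This gives $d(t)^2\le d(0)^2+2\int_0^td(s)\,G(s)\dd s$, where
\[
 G:=\norm{\nabla\partial_t\w}+\norm{\mu\,\partial_t\w}+\sum_{i=1}^2\norm{|\w|\nabla\partial_t\m_i}.
\]
Since $\mu\le\rho_{\m_i}$ for both $i$ and $|\w|\le2$, replacing $\partial_t\m_i$ by $\vb_i$ changes $G$ by at most a multiple of $\beta$. Hence Lemma~\ref{lem:diff} shows that $G\le C(kd+\eps_k+\beta)$. Both quantities on the left of~\eqref{eq:stab} are therefore bounded by
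\[
 \Phi(t):=d(0)+C\int_0^tk\,d(s)+\eps_k+\beta(s)\dd s .
\]
Since $\Phi'\le Ck\Phi+C(\eps_k+\beta)$, the Gronwall lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants may now depend on $T$ as well.

{\bf Step 1 (uniqueness and stability).} Consider two weak solutions $\m$ and $\widetilde\m$ on $(0,T)$. By Lemma~\ref{lem:ode}, they satisfy~\eqref{eq:R} with $R$ depending only on $T$ and the data. By Lemma~\ref{lem:tail}, we may take $\beta=\norm{\f-\widetilde\f}+4\eps_k$ in Lemma~\ref{lem:stab}. With $\Lambda:=d(\m_0,\widetilde\m_0)+\norm{\f-\widetilde\f}_{L^1(0,T;L^2)}$, we obtain
\begin{equation}\label{eq:optimize}
 \max_{0\le t\le T}d(\m(t),\widetilde\m(t))\lesssim e^{C_0k}(\Lambda+\eps_k)\quad\text{for all }k\ge1,
\end{equation}
where $C_0$ does not depend on $k$. If $\Lambda=0$, we let $k\to\infty$ and get $\m=\widetilde\m$. If $0<\Lambda<1$, we set $\lambda:=C_0/(1-\gamma)$ and $k:=\lceil\lambda^{-1}\log(1/\Lambda)\rceil$. Then $\eps_k\lesssim e^{-\lambda k}\le\Lambda$ and $e^{C_0k}\lesssim\Lambda^{\gamma-1}$. For $\Lambda\ge1$, it suffices to note that $d$ is bounded in terms of $R$. This proves uniqueness and~(ii).

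{\bf Step 2 (consistency of the scheme).} For $t=t_n+s$ with $0\le s<\tau$, we define
\[
 \m_\tau(t):=\frac{\m^n+s\vv^n}{|\m^n+s\vv^n|},\qquad\f_\tau(t):=\f(t_n).
\]
Let $b:=s|\vv^n|$. Then $|\m^n+s\vv^n|^2=1+b^2$, and
\begin{equation}\label{eq:grad-scheme}
 |\nabla\m_\tau|\le\frac{|\nabla\m^n|+s|\nabla\vv^n|}{(1+b^2)^{1/2}} .
\end{equation}
The same holds for $s=\tau$. By~\eqref{eq:V-bound} and the discrete Gronwall lemma, $(\m_\tau,\f_\tau)$ satisfies~\eqref{eq:R} on $[0,T]$, with $R$ independent of $\tau$.

Set $W:=|\nabla\vv^n|+\rho_{\m^n}|\vv^n|$, so that $\norm{W}\lesssim1$. By~\eqref{eq:grad-scheme}, we have
\begin{equation}\label{eq:W}
 \rho_{\m_\tau}|\vv^n|\le W .
\end{equation}
A direct computation shows that
\begin{gather*}
 \partial_t\m_\tau-\vv^n=c_1(b)\,\vv^n-c_2(b)\,|\vv^n|\,\m^n,\\
 c_1(b):=(1+b^2)^{-3/2}-1,\qquad c_2(b):=b\,(1+b^2)^{-3/2}.
\end{gather*}
Both coefficients satisfy $|c_i(b)|+b|c_i'(b)|\lesssim\min\{1,b\}$. Together with~\eqref{eq:W}, this gives
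\[
 |\nabla(\partial_t\m_\tau-\vv^n)|+\rho_{\m_\tau}|\partial_t\m_\tau-\vv^n|\lesssim\min\{1,\tau|\vv^n|\}\,W .
\]
In particular, $|\partial_t\m_\tau|\lesssim|\vv^n|$ and $|\nabla\partial_t\m_\tau|\lesssim W$. Hence $\m_\tau$ is Lipschitz continuous with values in $H^1$, and $d(\m_\tau(t),\m^n)\lesssim\tau$. We split $\Omega$ into $\{|\vv^n|\le k\}$ and its complement. Lemma~\ref{lem:tail} and~\eqref{eq:W} then yield
\[
 \tn{\partial_t\m_\tau-[\vv^n]_k}_{\m_\tau}\lesssim k\tau+\eps_k .
\]
Applying Lemma~\ref{lem:diff} to $\m_\tau(t)$ and $\m^n$, we conclude that
\begin{equation}\label{eq:consistency}
 \tn{\partial_t\m_\tau-[\V(\m_\tau,\f_\tau)]_k}_{\m_\tau}\lesssim k\tau+\eps_k\quad\text{for all }k\ge1 .
\end{equation}

{\bf Step 3 (existence and convergence).} By~\eqref{eq:consistency} and Lemma~\ref{lem:stab}, any two step sizes satisfy
\[
 \max_{[0,T]}\norm{\m_\tau-\m_{\tau'}}_{H^1}\lesssim e^{CkT}\big(k\tau+k\tau'+\eps_k+\norm{\f_\tau-\f_{\tau'}}_{L^1(0,T;L^2)}\big).
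\]
We first let $\tau,\tau'\to0$ and then $k\to\infty$. This shows that $\m_\tau$ converges in $C([0,T];H^1)$ to some $\m$ with $|\m|=1$. Lemmas~\ref{lem:tail} and~\ref{lem:diff} give
\[
 \norm{\V(\m_1,\f_1)-\V(\m_2,\f_2)}_{H^1}\lesssim k\,d(\m_1,\m_2)+\eps_k+\norm{\f_1-\f_2}\quad\text{for all }k\ge1 .
\]
Hence $\V:H^1(\Omega;\S^2)\times L^2\to H^1$ is continuous. By~\eqref{eq:consistency}, $\partial_t\m_\tau-\V(\m_\tau,\f_\tau)$ tends to zero in $L^\infty(0,T;H^1)$. Therefore
\[
 \m(t)=\m_0+\int_0^t\V(\m(s),\f(s))\dd s,
\]
and $\m\in C^1([0,T];H^1)$. By Lemma~\ref{lem:ode}, $\m$ is a weak solution and satisfies~\eqref{eq:energy}. Since $T$ is arbitrary, this proves~(i) and the first part of~(iii).

If $\f$ is Lipschitz continuous, then Lemma~\ref{lem:stab} for $\m$ and $\m_\tau$ bounds the error by a multiple of $e^{CkT}(k\tau+\eps_k)\le e^{(CT+1)k}(\tau+\eps_k)$. This has the form~\eqref{eq:optimize} with $\Lambda=\tau$. Choosing $k$ as in Step~1 completes the proof.
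\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the corollaries}\label{sec:cor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Corollary~\ref{cor:maxwell}]
Fix $T>0$. In this proof, norms of electromagnetic fields are taken in $L^2(\R^3)$. The Maxwell operator generates a contraction semigroup on $L^2(\R^3;\R^6)$, and distributional solutions in $C([0,T];L^2(\R^3))$ are given by the Duhamel formula. For $\HH\in C([0,T];L^2(\R^3))$, let $\m$ solve~\eqref{eq:llg} with the field $\f+\HH|_\Omega$. Let $S\HH$ be the magnetic field obtained by solving~\eqref{eq:maxwell} with this $\m$. Solutions of the coupled system correspond to fixed points of $S$.

By~\eqref{eq:V-bound} and the Gronwall lemma,
\[
 \norm{S\HH(t)}\le\norm{(\vec E_0,\HH_0)}+\int_0^t\norm{\partial_t\m}\dd s\le C_1\Big(1+\int_0^t\norm{\HH}\dd s\Big).
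\]
Hence the iterates $\HH^n:=S^n\vec0$ satisfy $\norm{\HH^n(t)}\le C_1e^{C_1t}$. For $\HH,\widetilde\HH$ in a bounded set, Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:S}
 \norm{(S\HH-S\widetilde\HH)(t)}\le C\int_0^te^{Ck(t-s)}\big(\eps_k+\norm{(\HH-\widetilde\HH)(s)}\big)\dd s\quad\text{for all }k\ge1 .
\end{equation}
By the Fatou lemma, the bounded function $y(t):=\limsup_{n,n'\to\infty}\norm{\HH^n(t)-\HH^{n'}(t)}$ satisfies
\[
 y(t)\le C\int_0^te^{Ck(t-s)}(\eps_k+y(s))\dd s .
\]
The Gronwall lemma gives $y\le CT\,e^{C(k+1)T}\eps_k$ for all $k$, whence $y=0$. By dominated convergence, $(\HH^n)$ is a Cauchy sequence in $L^1(0,T;L^2(\R^3))$. By~\eqref{eq:S}, it converges uniformly in time, and its limit is a fixed point. The same Gronwall argument applies to the difference of two fixed points and gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
By~\eqref{eq:energy}, the solutions are bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, uniformly in $\sigma$ and $\eta$. Moreover, $\sigma|\nabla\partial_t\m|^2+\eta\,\D(\m)\partial_t\m\cdot\partial_t\m$ is uniformly bounded in $L^1(\Omega\times(0,T))$. By the Cauchy--Schwarz inequality, the $\sigma$- and $\eta$-terms in~\eqref{eq:weak} are therefore $O(\sigma^{1/2}+\eta^{1/2})$.

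By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];L^2)$, and weakly in $H^1(\Omega\times(0,T))$. The Leibniz rule $\partial_j^\hel(\ppsi\times\m)=\partial_j^\hel\ppsi\times\m+\ppsi\times\partial_j^\hel\m$ gives
\[
 \skp{\nabla_\hel\m}{\nabla_\hel(\ppsi\times\m)}=\sum_{j=1}^3\skp{\partial_j^\hel\m}{\partial_j^\hel\ppsi\times\m}.
\]
Thus every remaining term in~\eqref{eq:weak} pairs a weakly convergent sequence with a strongly convergent one. Hence the limit satisfies the weak formulation of classical LLG. Integration by parts in time and lower semicontinuity turn~\eqref{eq:energy} into the energy inequality
\[
 \EE[\m(t)]-\skp{\f(t)}{\m(t)}+\int_0^t\alpha\norm{\partial_t\m}^2+\skp{\partial_t\f}{\m}\dd s\le\EE[\m_0]-\skp{\f(0)}{\m_0}.
\]
By the main theorem of~\cite{DIP20}, such a weak solution coincides with the strong solution in $C^3(\overline\Omega\times[0,T])$ whenever the latter exists. In that case, all subsequences have the same limit.
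\end{proof}

\end{document}
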